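\documentclass[10pt,journal,twocolumn]{IEEEtran}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,cite}

\newcommand{\F}{\mathbb{F}}
\newcommand{\ON}[1]{\mathcal{O}(#1)}
\DeclareMathOperator{\lm}{lm}
\DeclareMathOperator{\dep}{depth}

\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{problem}{Problem}
\newtheorem{note}{Note}

\begin{document}
\title{A Short Proof of Quadratic-Time\\ Guruswami--Sudan Interpolation,\\
With and Without Key Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Zeh, Gentner and Augot wrote the Guruswami--Sudan interpolation step as a
Block-Hankel system and solved it in time $\ON{\ell s^4n^2}$, for code length
$n$, multiplicity $s$ and list size $\ell$. We give a short, self-contained
proof of their theorem. It uses a single property of the equations: if a
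polynomial $T$ satisfies the first $p$ of them, then $xT$ satisfies the first
$p-\delta$. Gaussian elimination solves any $M$ such equations in time
$\ON{(\ell+\delta)M^2}$. The Block-Hankel system has $\delta=s$. The original
interpolation conditions have $\delta=0$, so the same bound also follows
without any Key Equation.
\end{abstract}

\begin{IEEEkeywords}
Block-Hankel matrix, Fundamental Iterative Algorithm (FIA), Gaussian
elimination, Guruswami--Sudan interpolation, list decoding, Reed--Solomon codes.
\end{IEEEkeywords}

\section{Introduction}

\IEEEPARstart{T}{he} list decoder of Guruswami and Sudan~\cite{GS} from 1999,
which extends that of Sudan~\cite{Sudan}, first computes a bivariate polynomial
of $y$-degree at most $\ell$ with zeros of multiplicity $s$ at $n$ given points.
For $s=1$, Roth and Ruckenstein~\cite{RR} turned this step into a Key Equation
and adapted the Fundamental Iterative Algorithm (FIA) of Feng and
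Tzeng~\cite{FT} to it. Building on~\cite{AZ}, Zeh, Gentner and Augot treated all
$s$. They obtained a Block-Hankel system and showed that the FIA solves it in
time $\ON{\ell s^4n^2}$~\cite[Theorem~3]{ZGA}. Their argument passes through
reciprocal polynomials and truncated Key Equations. It then combines the
correctness theorem of the FIA with an initialization rule and a counter over
the row and column pointers.

The shortest other proofs of this bound that we know come from K\"otter's
algorithm~\cite{Koetter,McEliece} and from the recurrences of Van
Barel--Bultheel~\cite{VBB} and Beckermann--Labahn~\cite{BL}. These maintain a
minimal basis of an $\F[x]$-module. For each constraint they select a pivot of
least degree and multiply it by a linear factor. To reach a cost linear in
$\ell$, they also discard basis elements of large degree
(see~\cite[Section~2]{JNSV}). The solutions of the first few rows of a Hankel
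system do not form a module in general, so the Block-Hankel system must first
be converted, for instance into an approximation problem with $s$ further
unknown polynomials. Olshevsky and Shokrollahi~\cite{OS} use displacement rank.
Faster algorithms, which need heavier tools, are given in~\cite{CJNSV,JNSV,KN}.

In this paper, we derive the bound from one inequality,
(\ref{eq:setback}) below. The proof is that of Gaussian elimination, followed by
a telescoping sum. It needs no module basis, no choice of pivot, no discarding
of polynomials and no cited result. The inequality takes one line to check, both
for the Block-Hankel system and for the original interpolation conditions.

We claim no new algorithm. Elimination monomial by monomial goes back to
M\"oller and Buchberger~\cite{MB} and to the FIA. Restarting from $x$ times a
stored polynomial is taken from~\cite{FT,RR,ZGA}, and our telescoping sum is a
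reduced form of the count in~\cite{ZGA}. The ordering of the conditions in
Section~\ref{sec:direct} is K\"otter's~\cite[Section~7]{McEliece}. Our
contribution is the observation that~(\ref{eq:setback}) is all that these
methods need, and the proof that results.

Section~\ref{sec:defs} fixes the notation, and Section~\ref{sec:elim} analyzes
the elimination. We apply it to the original conditions in
Section~\ref{sec:direct} and to the Block-Hankel system in
Section~\ref{sec:hankel}. Section~\ref{sec:concl} concludes.

\section{Definitions and Preliminaries}\label{sec:defs}

We write $[n]=\{1,\dots,n\}$ and $[n]_0=\{0,\dots,n-1\}$. Time is counted in
operations in a field $\F$. Fix integers $1\le k\le n$, $0\le\tau<n$ and
$s,\ell\ge1$. Let $\alpha_1,\dots,\alpha_n\in\F$ be the distinct locators of a
Generalized Reed--Solomon code of dimension $k$. Let $\beta_1,\dots,\beta_n$ be
the received symbols, divided by the column multipliers. Put
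\[
N_t=\max\{0,\;s(n-\tau)-t(k-1)\},
\]
and let $V\subset\F[x,y]$ be spanned by the monomials $x^iy^t$ with
$t\in[\ell+1]_0$ and $i\in[N_t]_0$. The coefficient of $x^iy^t$ in a polynomial
$T$ is $T^{(t)}_i$.

\begin{problem}[Guruswami--Sudan Interpolation]\label{prob:GS}
Find a nonzero $T\in V$ with multiplicity at least $s$ at every point
$(\alpha_j,\beta_j)$. That is, $T(x+\alpha_j,y+\beta_j)$ must have no term of
total degree less than $s$.
\end{problem}

We order the monomials of $y$-degree at most $\ell$ by the weighted degree
$i+t(k-1)$, and then by $t$. Those of $V$ come first. The largest monomial of
$T\neq0$ is $\lm(T)$, and $\lm(xT)=x\lm(T)$.

\begin{definition}[Depth and Setback]
Let $D_0,\dots,D_{M-1}$ be linear forms on $V$. For $T\in V$, let $\dep(T)$ be
the least $p$ with $D_p(T)\neq0$, or $M$ if there is none. A \emph{solution} is
a nonzero $T\in V$ of depth $M$. The forms have \emph{setback} $\delta$, an
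integer $\delta\ge0$, if
\begin{equation}\label{eq:setback}
\dep(xT)\ge\dep(T)-\delta\quad\text{whenever } T,\,xT\in V.
\end{equation}
\end{definition}

\section{Gaussian Elimination with a Warm Start}\label{sec:elim}

Algorithm~1 is Gaussian elimination by columns, where the cell $A[p]$ holds the
pivot of row $p$. Only Line~3 is special: the work on $x^iy^t$ starts from $x$
times the result for $x^{i-1}y^t$. We assume that the values of the forms on the
first $M+1$ monomials of $V$ can be looked up in a table.

\medskip
\noindent\begin{minipage}{\columnwidth}\small
\hrule\smallskip
\textbf{Algorithm 1:} Elimination with a Warm Start\\
\textbf{Input:} Forms $D_0,\dots,D_{M-1}$ with setback $\delta$
\smallskip\hrule\smallskip
\begin{tabular}{@{}rl@{}}
1 & $A[p]\gets0$ for $p\in[M]_0$; \ $p_t\gets0$ for $t\in[\ell+1]_0$\\
2 & \textbf{for} each monomial $x^iy^t\in V$, in increasing order, \textbf{do}\\
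3 & \quad \textbf{if} $p_t=0$ \textbf{then} $(T,p)\gets(x^iy^t,\,0)$\\
  & \quad \textbf{else} $(T,p)\gets(xA[p_t],\,\max\{p_t-\delta,0\})$\\
4 & \quad \textbf{while} $p<M$ and ($A[p]\neq0$ or $D_p(T)=0$) \textbf{do}\\
5 & \qquad $T\gets T-D_p(T)A[p]$; \ $p\gets p+1$\\
6 & \quad \textbf{if} $p=M$ \textbf{then return} $T$\\
7 & \quad $A[p]\gets T/D_p(T)$; \ $p_t\gets p$\\
8 & \textbf{return} ``no solution''
\end{tabular}
\smallskip\hrule
\end{minipage}
\medskip

\begin{theorem}[Correctness and Complexity]\label{thm:elim}
If a solution exists, Algorithm~1 returns one with the least possible leading
monomial. Its time complexity is $\ON{(\ell+\delta)M^2}$.
\end{theorem}

\begin{IEEEproof}
Call one execution of Lines 3--7 a \emph{pass}, and one execution of Line~5 a
\emph{step}. We show by induction that, during the pass for $x^iy^t$,
\begin{equation}\label{eq:inv}
\lm(T)=x^iy^t\quad\text{and}\quad\dep(T)\ge p.
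\end{equation}
Line~7 is reached only when $A[p]=0$ and $D_p(T)\neq0$. Hence no cell is
overwritten, and a nonzero $A[q]$ has depth $q$, satisfies $D_q(A[q])=1$, and
has the leading monomial of the earlier pass that stored it. If $p_t\neq0$, then
$A[p_t]$ was stored for $x^{i-1}y^t$. So Line~3 establishes~(\ref{eq:inv}),
by~(\ref{eq:setback}). A step makes $D_p(T)$ zero, if necessary by subtracting a
polynomial of depth $p$ with a smaller leading monomial. So it
preserves~(\ref{eq:inv}), and Line~6 returns a solution.

No solution is missed. The stored polynomials have distinct leading monomials,
so they span the same space as the monomials already treated. Their depths are
distinct and less than $M$, so every nonzero combination of them has depth less
than $M$.

Every pass that does not return fills a cell, so there are at most $M+1$ passes.
Thus $T$ has at most $M+1$ terms, and a step costs $\ON{M}$, as does the rest of
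a pass. Let $e_{i,t}$ be the final value of $p$ in the pass for $x^iy^t$, and put
$e_{-1,t}=0$. This pass takes at most $e_{i,t}-e_{i-1,t}+\delta$ steps. For each
$t$, the differences telescope to at most $M$. The total number of steps is
therefore at most
\begin{equation}\label{eq:count}
(\ell+1)M+\delta(M+1),
\end{equation}
which gives the bound.
\end{IEEEproof}

\section{Guruswami--Sudan Interpolation without Key Equations}\label{sec:direct}

For $j\in[n]$ and $a,b\ge0$ with $a+b<s$, let $E_{j,b,a}(T)$ be the coefficient
of $x^ay^b$ in $T(x+\alpha_j,y+\beta_j)$. List these $M=\binom{s+1}{2}n$ forms
in lexicographic order of $(j,b,a)$. Their solutions are those of
Problem~\ref{prob:GS}.

\begin{theorem}[Original Conditions]\label{thm:direct}
With these forms and $\delta=0$, Algorithm~1 solves Problem~\ref{prob:GS},
whenever it is solvable, in time $\ON{\ell s^4n^2}$.
\end{theorem}

\begin{IEEEproof}
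With the convention $E_{j,b,-1}=0$, we have
\begin{equation}\label{eq:leibniz}
E_{j,b,a}(xT)=\alpha_jE_{j,b,a}(T)+E_{j,b,a-1}(T).
\end{equation}
Hence $\dep(xT)\ge\dep(T)$, and Theorem~\ref{thm:elim} applies. The table of
values is filled in time $\ON{M^2}$ by~(\ref{eq:leibniz}) and its analogue
for~$y$.
\end{IEEEproof}

\begin{note}
Here the pointers $p_t$ never move back, so each pair $(t,p)$ accounts for at
most one step. If $D_p=E_{j,b,a}$, the first step after a restart from $A[p]$
produces $(x-\alpha_j)A[p]$. The run is thus, in essence, K\"otter's algorithm
with its two loops interchanged. The linear factor and the pivot of least degree
arise from the elimination itself, and polynomials of large degree are never
formed.
\end{note}

\section{Guruswami--Sudan Interpolation with a Block-Hankel Matrix}
\label{sec:hankel}

\subsection{Reformulation by Expansion at Infinity}

Let elements $S^{(b,t)}_i\in\F$, called \emph{syndromes}, be given for
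$b\in[s]_0$, $t\in[\ell+1]_0$ and $i\in[(s-b)n+N_t]_0$. Define
\[
H_{b,\kappa}(T)=\sum_{t=0}^{\ell}\sum_{i=0}^{N_t-1}
T^{(t)}_i\,S^{(b,t)}_{i+\kappa}.
\]
This is the inner product $\langle x^\kappa T,S^{(b)}\rangle$ of~\cite{ZGA}.

\begin{problem}[Block-Hankel System]\label{prob:H}
Find a nonzero $T\in V$ such that
\begin{equation}\label{eq:H}
H_{b,\kappa}(T)=0,\qquad b\in[s]_0,\quad\kappa\in[(s-b)n]_0.
\end{equation}
\end{problem}

Let $G(x)=\prod_{j}(x-\alpha_j)$, and let $R(x)$ be the polynomial of degree
less than $n$ with $R(\alpha_j)=\beta_j$ for all $j$.

\begin{definition}[Syndromes of the Received Word]\label{def:synd}
For $t\ge b$, let $S^{(b,t)}_i$ be the coefficient of $x^{-i-1}$ in the
expansion of $\binom{t}{b}R^{t-b}/G^{s-b}$ in decreasing powers of $x$. For
$t<b$, let $S^{(b,t)}_i=0$.
\end{definition}

Replacing $x$ by $1/x$ gives the syndromes of~\cite[Definition~7]{ZGA}, except
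for the factor $\binom tb$. That factor occurs in the Key Equations
of~\cite{ZGA} but is omitted from the definition there. For each pair $(b,t)$,
one update of $R^{t-b}\bmod G^{s-b}$ and one long division to at most $2sn$
terms cost $\ON{s^2n^2}$. So all syndromes are found in time $\ON{\ell s^3n^2}$.

The next statement is the reformulation of~\cite{AZ,ZGA}. Expanding at infinity,
a classical way to produce Hankel matrices, avoids reciprocal polynomials and
truncations.

\begin{proposition}[Reformulation]\label{prop:ref}
With the syndromes of Definition~\ref{def:synd}, Problems~\ref{prob:GS}
and~\ref{prob:H} have the same solutions.
\end{proposition}

\begin{IEEEproof}
Write $T(x,y+R(x))=\sum_bP_b(x)y^b$, so that
\[
P_b=\sum_{t\ge b}\sum_i\tbinom tb\,T^{(t)}_ix^iR^{t-b}.
\]
Multiplicity at least $s$ at $(\alpha_j,\beta_j)$ means that $T$ lies in the
ideal $(x-\alpha_j,y-\beta_j)^s$. Since $x-\alpha_j$ divides $R-\beta_j$, the
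automorphism $y\mapsto y+R$ maps this ideal onto $(x-\alpha_j,y)^s$. So the
condition says that $(x-\alpha_j)^{s-b}$ divides $P_b$ for all $b<s$. It holds
for all $j$ if and only if
\begin{equation}\label{eq:div}
G^{s-b}\mid P_b,\qquad b\in[s]_0.
\end{equation}
Now $H_{b,\kappa}(T)$ is the coefficient of $x^{-\kappa-1}$ in $P_b/G^{s-b}$.
The negative powers in this expansion sum to $\rho/G^{s-b}$, where
$\rho=P_b\bmod G^{s-b}$. If $\rho\neq0$, their leading exponent lies between
$-(s-b)n$ and $-1$. Hence~(\ref{eq:div}) is equivalent to~(\ref{eq:H}).
\end{IEEEproof}

\subsection{Elimination for the Block-Hankel Matrix}

The block shape of the matrix in~\cite{ZGA} presupposes $s\le\ell+1$, and we
assume this from now on. We interleave the $s$ bands of equations and pad them
with zero forms. Let $M=s^2n$, and for $u\in[sn]_0$ and $b\in[s]_0$ put
\begin{equation}\label{eq:rows}
D_{su+b}=\begin{cases}H_{b,\,u-bn}&\text{if }u\ge bn,\\
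0&\text{otherwise.}\end{cases}
\end{equation}
Each equation of~(\ref{eq:H}) appears exactly once.

\begin{theorem}[Block-Hankel System]\label{thm:main}
Let the syndromes be arbitrary. With the forms~(\ref{eq:rows}) and $\delta=s$,
Algorithm~1 solves Problem~\ref{prob:H} whenever it is solvable, in particular
when $\sum_tN_t>\binom{s+1}{2}n$. Its time complexity is $\ON{\ell s^4n^2}$.
\end{theorem}

\begin{IEEEproof}
We have $H_{b,\kappa}(xT)=H_{b,\kappa+1}(T)$. So for $p<M-s$, either $D_p=0$ or
$D_p(xT)=D_{p+s}(T)$. Hence $\dep(xT)\ge\dep(T)-s$, and
Theorem~\ref{thm:elim} gives the bound
$\ON{(\ell+s)s^4n^2}=\ON{\ell s^4n^2}$.
\end{IEEEproof}

By Proposition~\ref{prop:ref}, the output for the syndromes of a received word
is a Guruswami--Sudan interpolation polynomial.

\begin{note}
Theorem~\ref{thm:main} contains~\cite[Theorem~3]{ZGA} as stated, because this
run of Algorithm~1 is Algorithm~2 of that paper. The notation corresponds as
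follows.
\begin{itemize}
\item Their column $(\nu,\mu)$ is the monomial $x^\mu y^\nu$. The column order
listed in their Tables~I and~II is ours.
\item Their row $(\vartheta,\kappa)$ is $p=s(\kappa+\vartheta n)+\vartheta$, and
their ordering $\prec_V$ is that of $p$.
\item Their pointer $R[\nu]$ is $p_\nu$, and their restart row
$(\vartheta,\kappa-1)$ is $p_\nu-s$. A ``true discrepancy'' is an execution of
Line~7.
\end{itemize}
Their pseudocode leaves the pivots unnormalized, reuses the known discrepancy at
a restart, and skips the zero forms (after one idle iteration if $\kappa=0$).
This changes $T$ only by a nonzero scalar and adds at most one iteration per
pass.
\end{note}

\subsection{Example: A Code of Length 16 and Dimension 4}

Take the parameters $n=16$, $k=4$, $s=2$, $\ell=4$ and $\tau=8$ of~\cite{ZGA}.
There are $50$ unknowns and $48$ equations. On a run that fills all $48$ cells,
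elimination without the warm start takes $0+1+\dots+48=1176$ steps.
By~(\ref{eq:count}), Algorithm~1 takes at most $240$ steps on the original
conditions and at most $450$ on the $64$ forms~(\ref{eq:rows}).

The setback $s$ in Theorem~\ref{thm:main} cannot be replaced by $1$. Suppose
that a pivot is stored for the equation $H_{1,10}=D_{53}$. Then
\[
D_{51}(xA[53])=D_{53}(A[53])=1,
\]
so restarting at the preceding row $D_{52}=H_{0,26}$ would skip a violated
equation. Proposition~5 of~\cite{ZGA} and the count that follows it move back by
only one row, whereas the pseudocode there correctly returns to
$H_{1,9}=D_{51}$. The term $\delta(M+1)$ in~(\ref{eq:count}) pays for this
longer move.

\section{Conclusion}\label{sec:concl}

We proved the theorem of Zeh, Gentner and Augot from the single
inequality~(\ref{eq:setback}), for arbitrary syndromes and with a minimal
output. The Hankel structure enters only through one shift identity. The
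original interpolation conditions satisfy the same inequality with no setback,
so Theorems~\ref{thm:elim} and~\ref{thm:direct} alone give interpolation in time
$\ON{\ell s^4n^2}$. The adapted FIA and K\"otter's algorithm are then two cases
of one elimination, and one argument proves both.

\end{document}
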